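# A short proof that codimension one Anosov actions of $\mathbb R^k$ are transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbot and Maquera proved that a codimension one Anosov action of $\mathbb R^k$ on a closed manifold of dimension greater than $k+2$ is transitive, and that every regular subcone has a dense orbit. We give a short proof whose only dynamical input is the existence of the invariant foliations and their local product structure. The key step is a maximum principle: if unstable holonomy is defined on the boundary of a stable ball, then it is defined on the ball.

## 1. Introduction

Let $\phi$ be a locally free $C^1$ action of $\mathbb R^k$, $k\ge1$, on a closed connected Riemannian manifold $M$. Let $T\phi$ be the bundle tangent to the orbits. An element $a\in\mathbb R^k$ is *Anosov* if there is a continuous $D\phi^a$-invariant splitting
$$TM=E^{ss}_a\oplus T\phi\oplus E^{uu}_a$$
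such that $\|D\phi^{na}|_{E^{ss}_a}\|$ and $\|D\phi^{-na}|_{E^{uu}_a}\|$ tend to $0$ exponentially as $n\to+\infty$. The action is *codimension one Anosov* if $\dim E^{uu}_a=1$ for some Anosov element $a$. A *regular subcone* is a nonempty open convex cone of Anosov elements. Its elements need not have a one-dimensional stable or unstable bundle.

**Theorem.** *Suppose that $a$ is Anosov, $\dim E^{uu}_a=1$ and $\dim M>k+2$. Then:*

1. *Every weak stable leaf and every weak unstable leaf of $a$ is dense in $M$.*
2. *If $\mathcal C\subset\mathbb R^k$ is an open cone containing an Anosov element, then $\{\phi^v x: v\in\mathcal C\}$ is dense in $M$ for a residual set of points $x$.*

*In particular, every regular subcone has a dense orbit, and $\phi$ is topologically transitive.*

### Previous work

Transitivity in codimension one is due to Newhouse [N] for diffeomorphisms and to Verjovsky [V] for flows in dimension at least four. The dimension bound is sharp, by the example of Franks and Williams [FW] and its products with tori. Hiraide [H] simplified Newhouse's proof, and his method has been adapted to diffeomorphisms with compact center foliations [B, DM]. The theorem does not reduce to the case of suspensions: Fenley, Mann and Potrie [FMP] recently constructed codimension one Anosov flows on 4-manifolds that are not orbit equivalent to suspensions.

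For actions of $\mathbb R^k$, the theorem is due to Barbot and Maquera [BM1, Theorems 1 and 2]. Their proof uses:

- the closing lemma, the spectral decomposition, Mahler's criterion and Conley's Lyapunov functions;
- invariant affine structures on unstable leaves, and a reduction to irreducible actions through torus bundles;
- the theorems of Haefliger and Palmeira, to identify the orbit space of the universal cover with a Euclidean space;
- the Jordan–Schoenflies theorem, to reach a contradiction in that orbit space.

In [BM2] they extended the theorem to nilpotent groups and gave a second, simpler proof. That paper also first develops the theory of compact orbits, the spectral decomposition and the faithfulness of holonomy. The list above refers to [BM1]; I have not checked which of these tools the final argument of [BM2] still needs.

### What is new

The contribution is the proof. It uses none of the tools listed above, no compact orbits and no universal cover. It is the same for every $k$, and it needs only a $C^1$ action.

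From Newhouse, Verjovsky and [BM1] we keep the following idea. If a weak stable leaf has closure $\Lambda\ne M$, then some point $z\in\Lambda$ has an unstable ray that never returns to $\Lambda$. This point is surrounded, in its strong stable leaf, by a sphere of points whose rays do return.

The new step is Lemma 1, which shows directly that the ray of $z$ must then return too. Iterating the dynamics squeezes the whole configuration, up to motion along orbits, into a thin tube around one unstable arc. There we need only the fact that a compact subset of $\mathbb R^p$ lies in any ball containing its boundary.

The passage from dense leaves to dense orbits (Lemma 3) is the classical argument for flows.

## 2. Local product structure

We may assume that $E^{uu}_a$ is oriented. Indeed, the action and its Anosov elements lift to the orientation double cover, and the conclusions descend. Every $\phi^v$ preserves the orientation, since $\mathbb R^k$ is connected.

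Write $f=\phi^a$, $E^{ss}=E^{ss}_a$ and $E^{uu}=E^{uu}_a$. Replacing $a$ by a multiple, assume
$$\|Df|_{E^{ss}}\|\le\tfrac12,\qquad \|Df^{-1}|_{E^{uu}}\|\le\tfrac12 .$$
The dimension hypothesis says that $p:=\dim E^{ss}\ge2$.

We use the stable manifold theorem in the following form [HPS, PS]. The bundles $E^{ss}$, $E^{uu}$, $E^{ss}\oplus T\phi$ and $E^{uu}\oplus T\phi$ are tangent to $\phi$-invariant foliations $W^{ss}$, $W^{uu}$, $W^s$ and $W^u$. Their local leaves are $C^1$ discs that vary continuously in the $C^1$ topology. The weak leaves $W^s(x)$ and $W^u(x)$ are the unions of the orbits through $W^{ss}(x)$ and $W^{uu}(x)$, respectively. The leaves of $W^{uu}$ are lines.

Let $u_t$ be the continuous flow that moves at unit speed along $W^{uu}$ in the positive direction. Let $d$ be the distance in $M$. Let $d_s$ be the distance along $W^{ss}$, infinite between different leaves, and let $W^{ss}_r(x)$ be its open balls. Topological terms applied to subsets of a leaf refer to the leaf topology.

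At small scales, the discs $W^{ss}_\rho(x)$ and $\{\phi^vu_ty:|v|,|t|\le\rho\}$ are nearly flat, transverse and of complementary dimensions. This gives the usual local product structure: there are constants $0<\delta<\rho$ with the following properties.

**(P1)** For any $x,y\in M$, at most one pair $(v,t)$ with $|v|,|t|\le\rho$ satisfies $\phi^vu_ty\in W^{ss}_\rho(x)$. If $d(x,y)<2\delta$, there is such a pair $(\nu(x,y),\tau(x,y))$. It is continuous in $(x,y)$, and $|\nu|,|\tau|<\rho$. We write
$$[x,y]=\phi^{\nu(x,y)}u_{\tau(x,y)}y\in W^{ss}_\rho(x)\cap W^u(y).$$

**(P2)** The number $\tau(x,y)$ is the signed time from $y$ to the local weak stable leaf of $x$. These local leaves are ordered by the transverse flow $u$. Thus $\tau(x,y)$ strictly increases as $x$ moves positively along $W^{uu}$. Also, $\tau(x,y)$ and $\tau(y,x)$ have opposite signs or both vanish.

**(P3)** If $d(x,x')\le\delta$, then $y\mapsto[x',y]$ is a homeomorphism from $W^{ss}_\delta(x)$ onto an open subset of $W^{ss}_\rho(x')$. This is the local holonomy of $W^u$.

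With $\rho$ chosen small enough, we also have a maximum principle.

**(M)** If $K\subset W^{ss}_\rho(x)$ is compact and $\partial K\subset W^{ss}_r(x)$, then $K\subset W^{ss}_{2r}(x)$.

Indeed, the nearly flat disc $W^{ss}_\rho(x)$ has a chart $\pi$ into $\mathbb R^p$ with $d_s(x,y)\le|\pi(y)|\le2d_s(x,y)$, and $|\pi|$ attains its maximum over $K$ on $\partial K$.

## 3. Holonomy extends across balls

An *arc* is a set $J=\{u_tx:0\le t\le\ell\}$ with $0<\ell<\infty$. The point $x$ is its *origin*.

Call arcs $J$ and $J'$ *parallel* if there are an increasing homeomorphism $h:J\to J'$ and a continuous map $v:J\to\mathbb R^k$, vanishing at the origin of $J$, such that the path
$$c(q)=\phi^{v(q)}h(q)\qquad\text{satisfies}\qquad \sup_{q\in J}d_s(q,c(q))<\infty .$$
We call $c$ a *shadow* of $J$, and the supremum its *width*. The shadow starts at the origin of $J'$.

Three properties follow from the definition.

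- Parallelism is an equivalence relation. This holds because the maps $\phi^v$ commute and, for bounded $v$, are uniformly Lipschitz for $d_s$.
- The maps $f^{\pm1}$ carry shadows to shadows. Under $f$, widths are at least halved. Under $f^{-1}$, they grow by at most a fixed factor.
- Shadows can be restricted to subarcs, and shadows of consecutive arcs can be concatenated when their endpoints agree. To move the origin to $q_0$, write $c(q)=\phi^{v(q)-v(q_0)}\big(\phi^{v(q_0)}h(q)\big)$.

For an arc $J$ with origin $x$, let $D(J)\subset W^{ss}(x)$ be the set of origins of arcs parallel to $J$.

**Lemma 1.**

(a) *$D(J)$ is open in $W^{ss}(x)$.*

(b) *If $B\subset W^{ss}(x)$ is compact and $\partial B\subset D(J)$, then $B\subset D(J)$.*

*Proof.* Suppose first that $J$ has length at most $\delta$, and let $y\in W^{ss}_\delta(x)$. By (P1) and (P2), the path $q\mapsto[q,y]$ is a shadow of $J$ starting at $y$, of width at most $\rho$.

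Any shadow $q\mapsto\phi^{v(q)}u_{t(q)}y$ of width less than $\rho$ is equal to this one. To see this, consider the closed set of $q\in J$ where $|v(q)|,|t(q)|\le\rho$. It contains $x$. On it, (P1) gives $(v(q),t(q))=(\nu(q,y),\tau(q,y))$, so both inequalities are strict. The set is therefore also open, and equals $J$.

Now cut an arbitrary arc $J$ at points $x=x_0,x_1,\dots,x_m$ into pieces of length at most $\delta$. Put
$$\theta_i=[x_i,\cdot\,]:W^{ss}_\delta(x_{i-1})\to W^{ss}_\rho(x_i),\qquad \Theta_i=\theta_i\circ\dots\circ\theta_1,\qquad\Theta_0=\mathrm{id}.$$
By (P3), each $\Theta_i$ is a homeomorphism between open subsets of $W^{ss}(x)$ and $W^{ss}(x_i)$. Applying the case of short arcs to each piece gives two facts.

> (i) If $\Theta_m(y)$ is defined, then $y$ starts a shadow of $J$ of width at most $\rho$.
>
> (ii) If $y$ starts a shadow $c$ of $J$ of width less than $\delta$, then $\Theta_i(y)$ is defined and equals $c(x_i)$ for every $i$.

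*Proof of (a).* Let $y\in D(J)$. For some $n$, the point $f^ny$ starts a shadow of $f^nJ$ of width less than $\delta$. Apply (ii) and then (i) to $f^nJ$, using that the domain of $\Theta_m$ is open. All points of the leaf near $f^ny$ then start shadows of $f^nJ$ of width at most $\rho$. Applying $f^{-n}$, all points near $y$ start shadows of $J$, *with a common bound on their widths*.

*Proof of (b).* By the last sentence and compactness, the points of $\partial B$ start shadows of $J$ of uniformly bounded width. Replace $(J,B)$ by $(f^nJ,f^nB)$ with $n$ large. We may then assume that these widths are less than $\delta/2$ and that $B\subset W^{ss}_\delta(x)$.

We show by induction that $\Theta_i$ is defined on $B$ and that $\Theta_i(B)\subset W^{ss}_\delta(x_i)$. This holds for $i=0$. If it holds for $i-1$, then $\Theta_i$ is defined on $B$, and $\Theta_i(B)$ is a compact subset of $W^{ss}_\rho(x_i)$. By (ii),
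$$\partial\,\Theta_i(B)=\Theta_i(\partial B)\subset W^{ss}_{\delta/2}(x_i).$$
Hence $\Theta_i(B)\subset W^{ss}_\delta(x_i)$ by (M).

So $\Theta_m$ is defined on $B$, and (i) gives $B\subset D(J)$. ∎

## 4. Weak stable leaves are dense

**Proposition 2.** *Every leaf of $W^s$ is dense in $M$.*

*Proof.* Suppose that the closure $\Lambda$ of some leaf is not $M$. The set $\Lambda$ is a union of leaves of $W^s$. In particular, it is $\phi$-invariant, and
$$x\in\Lambda,\quad d(x,y)<2\delta\quad\Longrightarrow\quad u_{\tau(x,y)}y\in\Lambda. \tag{1}$$
Likewise, for parallel arcs $J,J'$ with homeomorphism $h$,
$$h(J\cap\Lambda)=J'\cap\Lambda. \tag{2}$$
Define
$$X_r=\{x\in\Lambda: u_tx\notin\Lambda\text{ for }0<t<r\},\qquad Z=\bigcap_{r>0}X_r .$$
Thus $Z$ consists of the points of $\Lambda$ whose positive unstable ray never returns to $\Lambda$, and $f(Z)=Z$.

**Step 1: $Z$ is nonempty.** Since $M$ is connected, there are $x\in\Lambda$ and $y\notin\Lambda$ with $d(x,y)<\delta$. By (1), $W^{uu}(y)$ meets $\Lambda$. Choose the orientation of $E^{uu}$ so that it does so before $y$. The last point of $\Lambda$ before $y$ then belongs to some $X_r$. Since $f(X_r)\subset X_{2r}$, all the sets $X_r$ are nonempty.

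Each $X_r$ is closed. Indeed, suppose that $x_n\in X_r$ converge to $x$ and that $u_tx\in\Lambda$ with $0<t<r$. Then (1) gives $u_{t+t_n}x_n\in\Lambda$ with $t_n=\tau(u_tx,u_tx_n)\to0$, which is impossible for large $n$.

So $Z$ is a decreasing intersection of nonempty compact sets.

**Step 2: $Z$ meets each leaf of $W^{ss}$ in a finite set.** We first claim that for $x,y\in Z$ on the same strong stable leaf,
$$d(x,y)<\delta\quad\Longrightarrow\quad d_s(x,y)<\rho. \tag{3}$$
By (1) and the definition of $Z$, neither $\tau(x,y)$ nor $\tau(y,x)$ is positive. By (P2), both vanish. So $\phi^\nu y\in W^{ss}_\rho(x)$, where $\nu=\nu(x,y)$. For large $n$, both $f^ny$ and $\phi^\nu f^ny$ lie in $W^{ss}_\rho(f^nx)$. Uniqueness in (P1) gives $\nu=0$, which proves (3).

Choose $N$ such that among any $N$ points of $M$, two are less than $\delta$ apart. Suppose that a strong stable leaf contains $N$ distinct points of $Z$. For large $n$, their images under $f^{-n}$ are points of $Z$ on one leaf, with pairwise $d_s$-distances greater than $\rho$. This contradicts (3).

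**Step 3: the contradiction.** Call an arc a *gap* if it meets $\Lambda$ exactly in its two endpoints. By (2), every arc parallel to a gap is a gap.

Take $z\in Z$ and any arc $I$ with origin $z$. By Lemma 1(a) and Step 2, there is a small closed coordinate ball $B\subset D(I)$ around $z$ whose boundary sphere $S$ misses $Z$.

Let $y\in S$. By (2), $y$ is the origin of an arc that meets $\Lambda$ exactly in $y$. Since $y\notin Z$ and $\Lambda$ is closed, this arc extends to a unique gap $J_y$ with origin $y$.

If $y'\in S\cap D(J_y)$, then an arc parallel to $J_y$ starts at $y'$. This arc is a gap, so it is $J_{y'}$. By Lemma 1(a), the parallelism class of $J_y$ is therefore a locally constant function of $y\in S$.

The sphere $S$ is connected because $p\ge2$. (This is the only use of the dimension hypothesis.) Hence all the $J_y$ are parallel to a single gap $J$, and so $S\subset D(J)$. By Lemma 1(b), $z\in D(J)$. Thus $z$ is the origin of a gap, contradicting $z\in Z$. ∎

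## 5. Dense orbits for all regular subcones

Call $b\in\mathbb R^k$ *good* if, for all nonempty open sets $U,V\subset M$, there is $R>0$ such that for every large integer $n$,
$$\phi^{nb+v}(U)\cap V\ne\emptyset\quad\text{for some }|v|\le R .$$
Exchanging $U$ and $V$ shows that $b$ is good if and only if $-b$ is.

**Lemma 3.** *Let $W$ be $W^{ss}$ or $W^{uu}$, and suppose that all leaves of the corresponding weak foliation are dense. If $\|D\phi^{-nb}|_{TW}\|\to0$ as $n\to+\infty$, then $b$ is good.*

*Proof.* Let $O_R$ be the set of points $x$ whose open leaf ball $W_R(x)$ meets $\bigcup_{|v|\le R}\phi^{-v}(V)$. These sets are open and increase with $R$. They cover $M$ because the weak leaves are dense. By compactness, $O_R=M$ for some $R$.

Choose a leaf ball $W_\varepsilon(x)\subset U$. For large $n$, the set $\phi^{nb}(U)$ contains $W_R(\phi^{nb}x)$. It therefore meets $\phi^{-v}(V)$ for some $|v|\le R$. ∎

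**Proof of the Theorem, part 1.** The weak stable leaves are dense by Proposition 2. Lemma 3 with $W=W^{ss}$ shows that $-a$ is good, so $a$ is good.

Fix $y\in M$, and let $U$ be its open $\delta$-ball in $M$. Each $x\in U$ is within $d_s$-distance $\rho$ of the point $[x,y]\in W^u(y)$. Since $W^u(y)$ is $\phi$-invariant, all points of $\phi^{na+v}(U)$ lie within distance $O(2^{-n})$ of $W^u(y)$, uniformly for bounded $v$. As $a$ is good, every nonempty open set is at distance zero from $W^u(y)$. Hence $W^u(y)$ is dense.

**Part 2.** Let $b\in\mathcal C$ be Anosov. We show that $b$ is good.

The action preserves its generating vector fields, so the maps $D\phi^v|_{T\phi}$, $v\in\mathbb R^k$, are uniformly bounded. Consequently
$$E^{ss}_b=\{\xi:\|D\phi^{nb}\xi\|\to0\},\qquad E^{uu}_b=\{\xi:\|D\phi^{-nb}\xi\|\to0\},$$
and the same holds for $a$. Since $f$ commutes with $\phi^b$, the three projections of the splitting $E^{ss}_b\oplus T\phi\oplus E^{uu}_b$ commute with $Df$. They are bounded, so they preserve $E^{uu}=\{\xi:\|Df^{-n}\xi\|\to0\}$.

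At each point, the line $E^{uu}$ therefore lies in one of the three summands, and this summand is not $T\phi$. By continuity and connectedness, either $E^{uu}\subset E^{uu}_b$ everywhere or $E^{uu}\subset E^{ss}_b$ everywhere. By part 1, Lemma 3 applies with $W=W^{uu}$ to $b$ or to $-b$. In either case $b$ is good.

For bounded $v$ and large $n$, the vector $nb+v=n(b+v/n)$ belongs to $\mathcal C$. Since $b$ is good, the open set $\bigcup_{w\in\mathcal C}\phi^{-w}(V)$ is dense for every nonempty open $V$. Intersect these sets as $V$ runs over a countable basis of $M$. The intersection is residual, hence nonempty by Baire's theorem, and each of its points has a dense $\mathcal C$-orbit. ∎
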